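\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Prym}{\mathrm{Prym}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ra}{\rightarrow}
\newcommand{\la}{\lambda}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\arraystretch}{1.25}

\begin{document}

\title[]{Polarizations of Prym varieties for Weyl groups via the root lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z \ra X$ be an \'etale Galois covering of curves whose group is a Weyl group of type ADE.
A weight $\la$ determines a Prym variety $P_\la$ in the Jacobian of $Z/\Stab(\la)$. Lange and Pauly
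found the type of its polarization for a list of weights, using the moduli stack of principal
$G$-bundles. We give a short topological proof of their theorem. A computation with simple
reflections identifies the lattice of $P_\la$ with the first cohomology of $X$ with coefficients
in the root lattice, modulo torsion, and Poincar\'e duality then gives the type. The argument also
applies to further weights and to coverings with simple ramification.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Prym varieties for Weyl groups}

Let $W$ be the Weyl group of a simple, simply connected complex Lie group $G$, and let
$\pi: Z \ra X$ be a $W$-Galois covering of connected smooth complex projective curves. We write
$g$ for the genus of $X$. A nonzero weight $\la$ gives an intermediate covering
$$ \psi: Y = Z/H \lra X, \qquad H = \Stab(\la), $$
whose general fibre is a copy of the orbit $W\la$. The scalar products between the weights of this
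orbit define a correspondence on $Y$. Its image is an abelian subvariety $P_\la \subset \Jac(Y)$, on
which it acts as multiplication by an integer $q_\la$, the exponent. The construction is due to Kanev
\cite{K1} for $X = \PP^1$. For arbitrary $X$ see \cite{LP} and \cite{KL}, and for an isogenous
variety defined in terms of $Z$ see \cite{Don}.

\subsection{The theorem of Lange and Pauly}

Let $L_Y$ be a theta line bundle on $\Jac(Y)$. For an ample line bundle $M$ on an abelian variety,
$K(M)$ is the kernel of the associated isogeny to the dual variety. Our purpose is to give a simple
proof of the main result of \cite{LP}.

\bigskip
\noindent
{\bf Main Theorem} (Lange--Pauly){\bf .} {\em Let $\pi$ be \'etale and let $(W,\la)$ be one of the
pairs listed below. Then there is a line bundle $M$ on $P_\la$ with}
$$ L_Y|P_\la = M^{\otimes q_\la} \qquad \text{and} \qquad K(M) \cong (\ZZ/m\ZZ)^{2g}. $$

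\begin{center}
\begin{tabular}{|c|c||c|c|}
\hline
type of $W$ & $\la$ & $q_\la$ & $m$ \\ \hline \hline
$A_n$, $n \geq 2$ & $\varpi_i$, \ $\gcd(i,n+1) = 1$ & $\binom{n-1}{i-1}$ & $n+1$ \\ \hline
$D_n$, $n$ odd & $\varpi_{n-1}, \varpi_n$ & $2^{n-3}$ & $4$ \\ \hline
$E_6$ & $\varpi_1,\varpi_6$ & $6$ & $3$ \\ \hline
$E_7$ & $\varpi_7$ & $12$ & $2$ \\ \hline
$E_8$ & $\varpi_8$ & $60$ & $1$ \\ \hline
\end{tabular}
\end{center}

\bigskip

The condition $n \geq 2$ is implicit in \cite{LP}: the precise form of the theorem,
\cite[Theorem 8.1]{LP}, requires $\psi^*$ to be injective on $\Jac(X)$, which fails for $A_1$. The
condition is necessary, since for $A_1$ the variety $P_\la$ is a classical Prym variety, of
dimension $g-1$.

\bigskip

We prove somewhat more (Theorem \ref{main}). Let $Q \subset Q^*$ be the root and weight lattices
in type ADE. For every weight $\la$ which is fixed by a reflection and whose orbit generates $Q^*$,
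the line bundle $M$ exists and
$$ K(M) \cong H^1(X, Q^*/Q). $$
This contains \cite[Theorem 8.1]{LP}, see Corollary \ref{corLP}. It shows that $m$ is the order of
the centre of $G$, which accounts for the observation in \cite{LP} that $\dim H^0(P_\la,M) = m^g$
is the Verlinde number of level one. The statement remains true if $\pi$ has simple ramification
(Theorem \ref{ramified}), a case for which Lange and Pauly expected an analogue of their theorem.

\subsection{Earlier work and the method of proof}

Over $\PP^1$ the usual tool for dividing the polarization by the exponent is Kanev's criterion
\cite{K2}, as in \cite{K1} and \cite{CLRR}. It needs a quadratic equation for the Kanev
correspondence on all of $\Jac(Y)$, which is not available here. Lange and Pauly therefore map a
component of Donagi's Prym variety to the moduli stack of $G$-bundles on $X$, by means of Mumford
groups, descent and Grothendieck's spectral sequences. They obtain the divisibility from the
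description of the Picard group of this stack by Laszlo and Sorger (\cite{LS}, \cite{So}), and the
type from a separate study of complementary abelian subvarieties. We know of no other proof. The later
papers \cite{KL} and \cite{P} compare the polarizations belonging to different weights.

\bigskip

We compute the lattice of $P_\la$ instead. It is the image of $H^1(X,Q)$ in $H^1(X,Q \otimes \RR)$,
where $Q$ is viewed as a local system, and the Riemann form is $q_\la$ times the cup product. The
divisibility is then evident, and the type is read off from the cohomology sequence of
$Q \subset Q^*$. Apart from basic facts on root systems and complex tori, the only result we quote is
Poincar\'e duality on a surface.

Describing Prym varieties of cameral covers by local systems of lattices, and their duals by
Poincar\'e duality, is not our idea: see Diaconescu--Donagi--Pantev \cite{DDP} and Donagi--Pantev
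\cite[Section 6]{DP}. The point to be added is that $H^1(X,Q)$ gives the whole lattice of the
subvariety $P_\la \subset \Jac(Y)$, and not just a sublattice of finite index. This is Lemma
\ref{key}. Its first step is the topological counterpart of \cite[Proposition 5.2]{LP}. The remaining
steps concern the group $H^1(W,T)$ for a maximal torus $T$. These groups were determined by
H\"ammerli, Matthey and Suter \cite{HMS}, but we do not need their result.

\bigskip

Section 2 describes $P_\la$ in terms of local systems, and Section 3 collects the invariants of the
weights in the table. Section 4 determines the lattice, and Section 5 completes the proof of the Main
Theorem. Section 6 is a supplement on ramified coverings.

\bigskip

The group $W$ acts on $Z$ from the right and on weights from the left. Our scalar product is positive
definite, so it differs by a sign from that of \cite{LP}. Fundamental weights are numbered as in
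\cite{Bou}, and statements of \cite{LP} as in the arXiv version.

\section{The Prym variety $P_\la$}

\subsection{Root and weight lattices}

Consider an irreducible root system of type ADE and rank $n \geq 2$ in a Euclidean space $V$, with
$(\alpha,\alpha) = 2$ for all roots $\alpha$. The weight lattice $Q^*$ is the dual of the root
lattice $Q$. The group $W$ is generated by the reflections $s_\alpha x = x - (x,\alpha)\alpha$. It acts
trivially on $Q^*/Q$ and transitively on the roots. As $n \geq 2$, for each root $\alpha$ there is a
root $\beta$ with
\begin{equation} \label{neighbour}
(\alpha,\beta) = -1, \qquad \text{and so} \qquad \alpha = s_\alpha \beta - \beta.
\end{equation}

Fix a nonzero $\la \in Q^*$ and put $\Omega = W\la$ and $d = |\Omega|$. We give $\RR^\Omega$ its
standard scalar product and consider the $W$-equivariant map
$$ \iota : V \lra \RR^\Omega, \qquad \iota(x) = \big( (x,\mu) \big)_{\mu \in \Omega}. $$
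Since $V$ is irreducible, every invariant symmetric form on it is a multiple of $(\;,\,)$. Comparing
traces, we get
\begin{equation} \label{exponent}
\sum_{\mu \in \Omega} (x,\mu)(y,\mu) = q_\la \, (x,y) \qquad \text{with} \qquad
q_\la = \frac{d \, (\la,\la)}{n}.
\end{equation}
In other words $\iota^t \iota = q_\la$, where $\iota^t$ is the transpose of $\iota$. The number $q_\la$
is the exponent of \cite{K1} and \cite{LP}. Taking for $x,y$ the roots in \eqref{neighbour} shows that
it is an integer.

\subsection{The correspondences}

Until Section 6 we assume that $\pi$ is \'etale. Fix $z_0 \in Z$, put $\Pi = \pi_1(X,\pi(z_0))$, and
label the point $z_0 w$ by $w \in W$. The monodromy commutes with the right action of $W$, so it is
left multiplication through a homomorphism $\Pi \ra W$. This homomorphism is surjective because $Z$ is
connected. The fibre of $\psi$ is $W/H = \Omega$, and the map $Z \ra Y$ sends $w$ to $w\la$. As in
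\cite[Section 1]{KL}, a $W$-invariant matrix indexed by $\Omega \times \Omega$ defines a correspondence
on $Y$ by parallel transport.

The Schur correspondence on $Z$ is $z \mapsto \sum_{w \in W} (w\la,\la) \, zw$. It gives the pair of
points labelled $w, w'$ the coefficient $(w\la,w'\la)$. Hence its direct image on $Y \times Y$ is
$|H|^2$ times the correspondence with matrix
$$ u = \big( (\mu,\nu) \big)_{\mu,\nu \in \Omega} = \iota \, \iota^t. $$
By definition \cite[Section 3.5]{LP}, $P_\la$ is the image of the endomorphism of $\Jac(Y)$ induced by
a nonzero multiple of $u$ with integral entries.

The Kanev correspondence $\overline{K}_\la$ has the matrix $I - u + ((\la,\la) - 1)J$, where $I$ is the
identity and all entries of $J$ equal $1$. Since $\sum_{\mu \in \Omega} \mu = 0$, we have
$uJ = Ju = 0$. So $P_\la$ is also the image of $\Prym(Y/X)$ under $1 - \overline{K}_\la$, and
\begin{equation} \label{degK}
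\deg \overline{K}_\la = 1 + d \, \big( (\la,\la) - 1 \big).
\end{equation}

\subsection{Local coefficients} \label{local}

Through $\Pi \ra W$ every $W$-module $N$ becomes a local system on $X$. The group $H^1(X,N)$ consists
of the cocycles $c : \Pi \ra N$, $c(\gamma\delta) = c(\gamma) + \gamma c(\delta)$, modulo the
coboundaries $\gamma \mapsto x - \gamma x$. We use Poincar\'e duality in the following form (see
\cite[VIII.10]{Br} or \cite[Section 6.1]{DP}). If $N$ is a lattice with dual $N^*$, then
\begin{itemize}
\item the cup product $H^1(X,N) \times H^1(X,N^*) \ra \ZZ$ is perfect modulo torsion,
\item $H^2(X,N)$ is isomorphic to $N_W = N/\langle wx - x : w \in W, \, x \in N \rangle$.
\end{itemize}

The cup product and the scalar product of $V$ define an alternating form $E$ on the real vector space
$$ U = H^1(X,V). $$
For $N = Q$ or $Q^*$ let $\Lambda(N)$ denote the image of $H^1(X,N)$ in $U = H^1(X,N) \otimes \RR$.
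Since $\psi_* \ZZ$ is the local system $\ZZ^\Omega$, we have $H^1(Y,\ZZ) = H^1(X,\ZZ^\Omega)$, and
likewise over $\RR$. So $\iota$ induces a map $\iota : U \ra H^1(Y,\RR)$, and we put
$$ \Lambda = \{ a \in U : \iota(a) \in H^1(Y,\ZZ) \}. $$

\begin{prop} \label{torus}
The map $\iota$ identifies $U/\Lambda$ with $P_\la$, and $q_\la E$ with the Riemann form of $L_Y|P_\la$.
\end{prop}

\begin{proof}
As a real torus, $\Jac(Y) = H^1(Y,\RR)/H^1(Y,\ZZ)$, and the Riemann form of $L_Y$ is the cup product
(with the appropriate sign convention). Integrating over $Y$ sheet by sheet, we see that this is the cup
product on $H^1(X,\RR^\Omega)$ formed with the scalar product of $\RR^\Omega$. By \eqref{exponent} it
pulls back to $q_\la E$.

The correspondence $u = \iota\,\iota^t$ acts on $H^1(X,\RR^\Omega)$ through the coefficients. Since
$\iota^t \iota = q_\la$, the map $\iota$ is injective and $\iota^t$ is surjective on cohomology. Hence
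the tangent space of $P_\la$, which is the image of $u$, equals $\iota(U)$.
\end{proof}

\section{Examples} \label{examples}

The proof uses only two properties of the weight $\la$:
\begin{itemize}
\item[(a)] the orbit $\Omega$ generates the group $Q^*$,
\item[(b)] $\la$ is fixed by some reflection $s_\alpha$.
\end{itemize}
Note that $\Omega \subset \la + Q$, so that (a) implies
\begin{equation} \label{cyclic}
Q^* = Q + \ZZ\la.
\end{equation}

For the weights of the Main Theorem, $H$ is the Weyl group of the Dynkin diagram with the vertex of $\la$
removed. The plates of \cite{Bou} give the first three lines of numbers below, and the last line
follows from \eqref{exponent}.

\bigskip

\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
type of $W$ & $A_n$ & $D_n$ & $E_6$ & $E_7$ & $E_8$ \\ \hline
$\la$ & $\varpi_i$ & $\varpi_{n-1},\varpi_n$ & $\varpi_1,\varpi_6$ & $\varpi_7$ & $\varpi_8$ \\ \hline \hline
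$[Q^*:Q]$ & $n+1$ & $4$ & $3$ & $2$ & $1$ \\ \hline
$(\la,\la)$ & $\frac{i(n+1-i)}{n+1}$ & $\frac{n}{4}$ & $\frac{4}{3}$ & $\frac{3}{2}$ & $2$ \\ \hline
$d = [W:H]$ & $\binom{n+1}{i}$ & $2^{n-1}$ & $27$ & $56$ & $240$ \\ \hline
$q_\la$ & $\binom{n-1}{i-1}$ & $2^{n-3}$ & $6$ & $12$ & $60$ \\ \hline
\end{tabular}
\end{center}

\bigskip

\begin{lem} \label{table}
The weights of the Main Theorem satisfy {\em (a)} and {\em (b)}.
\end{lem}

\begin{proof}
A fundamental weight $\la = \varpi_i$ is fixed by $n-1$ simple reflections, which gives (b). For (a) we
argue as in \cite[Lemma 5.4]{LP}. The group generated by $\Omega$ contains the simple root
$\alpha_i = \la - s_{\alpha_i}\la$, hence all roots. If $k\la \in Q$, then $k(\la,\la) \in \ZZ$. In each
case of the Main Theorem the denominator of $(\la,\la)$ in lowest terms is $[Q^*:Q]$, so $\la$ generates
$Q^*/Q$.
\end{proof}

\section{The lattice of $P_\la$}

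In this section we assume (a) and (b). Let $T = V/Q$. The scalar product induces a $W$-invariant pairing
$T \times Q^* \ra \RR/\ZZ$, which identifies $T$ with $\Hom(Q^*,\RR/\ZZ)$.

\begin{lem} \label{key}
Let $c : \Pi \ra T$ be a cocycle such that $(c(\gamma),\la) = 0$ for every $\gamma \in \Pi$ fixing
$\la$. Then $c$ is a coboundary.
\end{lem}

\begin{proof}
{\em Step 1: $c$ factors through $W$.} Let $\kappa$ be in the kernel of $\Pi \ra W$. For every
$\gamma \in \Pi$ the element $\gamma^{-1}\kappa\gamma$ fixes $\la$, and
$c(\gamma^{-1}\kappa\gamma) = \gamma^{-1}c(\kappa)$. Hence $(c(\kappa),\gamma\la) = 0$ for all $\gamma$,
and $c(\kappa) = 0$ by (a). So $c$ is a cocycle on $W$.

\medskip

By (b) and the transitivity of $W$ on the roots, there is a system of simple roots
$\beta_1,\ldots,\beta_n$ such that $(\la,\beta_1) = 0$ and $\beta_1$ is an end of the Dynkin diagram,
joined only to $\beta_2$. Let $s_1,\ldots,s_n$ be the corresponding reflections and
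$\beta_1^*,\ldots,\beta_n^* \in Q^*$ the dual basis. Coboundaries satisfy the hypothesis of the lemma, so
we are free to add them to $c$. The coboundary of $\sum a_k \beta_k^*$, with $a_k \in \RR$, takes the
value $a_k\beta_k$ at $s_k$. Thus we may change the values $c(s_k)$, independently of each other, by
arbitrary real multiples of $\beta_k$.

\medskip

{\em Step 2: we may assume $c(s_1) = 0$.} Since $(\beta_1,\beta_2) = -1$, we can arrange that
$t = c(s_1)$ satisfies $(t,\beta_2) = 0$. The relations $s_1^2 = 1$ and $s_1s_k = s_ks_1$ for $k \geq 3$
give
$$ t + s_1 t = 0 \qquad \text{and} \qquad t - s_k t = c(s_k) - s_1 c(s_k). $$
We pair the first equation with $\beta_2$ and the second with $\beta_k^*$, which is fixed by $s_1$. This
yields
$$ 0 = (t, \beta_1 + 2\beta_2) = (t,\beta_1) \qquad \text{and} \qquad
0 = (t, \beta_k^* - s_k\beta_k^*) = (t,\beta_k). $$
So $t$ vanishes on $Q$. Moreover $(t,\la) = 0$, because $s_1$ fixes $\la$. By \eqref{cyclic}, $t = 0$.

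\medskip

{\em Step 3: conclusion.} Given $k$, choose $w \in W$ with $s_k w = w s_1$. Applying $c$ gives
$c(s_k) = c(w) - s_k c(w)$, which is the class of a real multiple of $\beta_k$. After adding one more
coboundary, $c$ therefore vanishes on all the $s_k$, and hence on $W$.
\end{proof}

\begin{prop} \label{lattice}
We have $\Lambda = \Lambda(Q)$.
\end{prop}

\begin{proof}
Since $\iota(Q) \subset \ZZ^\Omega$, we have $\Lambda(Q) \subset \Lambda$. Conversely, let the cocycle
$c : \Pi \ra V$ represent a class in $\Lambda$. This means that there is an $f \in \RR^\Omega$ with
$$ \iota(c(\gamma)) \equiv f - \gamma f \pmod{\ZZ^\Omega} \qquad \text{for all } \gamma \in \Pi. $$
If $\gamma$ fixes $\la$, the $\la$-coordinate of this congruence reads $(c(\gamma),\la) \in \ZZ$. By
Lemma \ref{key}, $c$ agrees modulo $Q$ with the coboundary of some $x \in V$. Subtracting this coboundary
leaves a cocycle with values in $Q$.
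\end{proof}

\section{Proof of the main theorem}

We keep the notation of Section 2. In view of Lemma \ref{table} and the table preceding it, the Main
Theorem is a special case of the following result.

\begin{thm} \label{main}
Let $W$ be of type ADE, let $\pi$ be \'etale, and let $\la$ satisfy {\em (a)} and {\em (b)}. Then
\begin{enumerate}
\item $L_Y|P_\la = M^{\otimes q_\la}$ for a line bundle $M$ on $P_\la$,
\item $K(M) \cong H^1(X,Q^*/Q) \cong (\ZZ/m\ZZ)^{2g}$, where $m = [Q^*:Q]$. This number is the
denominator of $(\la,\la)$.
\end{enumerate}
\end{thm}

\begin{proof}
{\bf (1)} By Propositions \ref{torus} and \ref{lattice} we have $P_\la = U/\Lambda(Q)$, and $L_Y|P_\la$
has Riemann form $q_\la E$. The scalar product is integral on $Q$, so $E$ is integral on $\Lambda(Q)$.
By the Appell--Humbert theorem \cite[Section 2.2]{BL}, $E$ is then the Riemann form of a line bundle $M$.
Since $\Pic^0(P_\la)$ is divisible, we can choose $M$ with $M^{\otimes q_\la} = L_Y|P_\la$.

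\medskip

{\bf (2)} By Poincar\'e duality, the lattice dual to $\Lambda(Q)$ with respect to $E$ is $\Lambda(Q^*)$.
Hence $K(M) = \Lambda(Q^*)/\Lambda(Q)$. Consider the exact sequences
\begin{gather*}
H^1(X,Q) \lra H^1(X,Q^*) \lra H^1(X,Q^*/Q) \lra H^2(X,Q), \\
H^0(X,V/Q^*) \lra H^1(X,Q^*) \lra U.
\end{gather*}
By \eqref{neighbour} we have $Q_W = 0$. So both $H^2(X,Q) \cong Q_W$ and
$H^0(X,V/Q^*) = \Hom(Q_W,\RR/\ZZ)$ vanish. The second sequence now gives $\Lambda(Q^*) = H^1(X,Q^*)$,
and the first gives $K(M) \cong H^1(X,Q^*/Q)$.

Finally, the local system $Q^*/Q$ is constant, and by \eqref{cyclic} it is cyclic with generator $\la$.
A multiple $k\la$ lies in $Q$ if and only if it pairs integrally with $Q + \ZZ\la$, that is, if and only
if $k(\la,\la) \in \ZZ$.
\end{proof}

Lange and Pauly state the precise form of their theorem for $G$ of any type. There $q_\la$ is defined by
\eqref{exponent} for an invariant scalar product which makes $\overline{K}_\la$ integral, so that
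\begin{equation} \label{integral}
(\mu,\mu - \nu) \in \ZZ \qquad \text{for all } \mu,\nu \in \Omega.
\end{equation}
They take $\la$ minuscule or quasi-minuscule. This means that the nonzero weights of the corresponding
representation of $G$ are the elements of $\Omega$, each with multiplicity one. If $\theta$ is the highest
root, the Dynkin index of this representation (see \cite[Section 2]{LS}) is therefore
\begin{equation} \label{dynkin}
d_\la = \frac{1}{2} \sum_{\mu \in \Omega} \langle \mu, \theta^\vee \rangle^2
= \frac{2 q_\la}{(\theta,\theta)}.
\end{equation}
In particular $q_\la = d_\la$ in all cases of the Main Theorem. We check that the precise form also
follows from Theorem \ref{main}.

\begin{cor}[{\cite[Theorem 8.1]{LP}}] \label{corLP}
Let $G$ be of any type and let $\pi$ be \'etale. Suppose that $\la$ is minuscule or quasi-minuscule, that
its orbit generates the weight lattice, that $q_\la = d_\la$, and that $\psi^* : \Jac(X) \ra \Jac(Y)$ is
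injective. Then $L_Y|P_\la = M^{\otimes q_\la}$ with
$$ K(M) \cong (\ZZ/m\ZZ)^{2g}, \qquad m = \frac{d}{\gcd(\deg \overline{K}_\la - 1, \, d)}. $$
\end{cor}

\begin{proof}
By \eqref{dynkin} the long roots have square length $2$. Let $\alpha$ be any root. The integers
$\langle \mu,\alpha^\vee \rangle$, $\mu \in \Omega$, have no common factor, because $\Omega$ generates the
weight lattice. By \eqref{integral} the numbers
$(\mu,\mu - s_\alpha\mu) = \frac{1}{2}(\alpha,\alpha)\langle \mu,\alpha^\vee \rangle^2$ are integers. So
$(\alpha,\alpha)$ is an even integer, and hence equals $2$. Thus $G$ is of type ADE and the scalar product
is that of Section 2.

If $H$ were trivial, $\psi$ would factor through the \'etale double covering given by the sign character
of $W$, and $\psi^*$ would kill a point of order two. So $H \neq 1$. Since $H$ is generated by
reflections \cite[V.3.3]{Bou}, condition (b) holds, and in particular $n \geq 2$. Hence Theorem
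\ref{main} applies. By \eqref{degK} the stated value of $m$ is the denominator of $(\la,\la)$.
\end{proof}

\section{Coverings with simple ramification}

Lemma \ref{key} holds for any group $\Pi$ mapping onto $W$. This allows us to admit branch points.

\begin{thm} \label{ramified}
Theorem \ref{main} remains true for a ramified covering $\pi$, provided that the stabilizer in $W$ of each
ramification point is generated by a reflection.
\end{thm}

\begin{proof}
Let $j : X^\circ \ra X$ be the inclusion of the complement of the branch locus, let
$\Pi = \pi_1(X^\circ)$, and let $s_b$ be the monodromy around the branch point $b$. We replace each local
system $N$ by the sheaf $j_*N$. The Leray sequence of $j$ gives
$$ H^1(X,j_*N) = \ker \Big( H^1(X^\circ,N) \lra \bigoplus_b N/(s_b - 1)N \Big). $$
Since $j_*N/j_!N$ has finite support, this group is also the image of $H^1_c(X^\circ,N)$, and
$H^2(X,j_*N) = H^2_c(X^\circ,N) \cong N_W$. As $\psi_*\ZZ = j_*\ZZ^\Omega$, Proposition \ref{torus} holds
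with the same proof for $U = H^1(X,j_*V) \subset H^1(X^\circ,V)$.

Let $N = Q$ or $Q^*$. By \eqref{neighbour} we have $(s_\alpha - 1)N = \ZZ\alpha = N \cap \RR\alpha$, so
$N/(s_b - 1)N$ embeds into $V/(s_b-1)V$. Hence a class in $U$ lies in $\Lambda(N)$ as soon as it comes
from $H^1(X^\circ,N)$. With this remark for $N = Q$, the proof of Proposition \ref{lattice} gives
$\Lambda = \Lambda(Q)$. Poincar\'e duality on $X^\circ$ says that the pairing of $H^1_c(X^\circ,Q)$ with
$H^1(X^\circ,Q^*)$ is perfect modulo torsion. With the remark for $N = Q^*$, it shows that the dual of
$\Lambda(Q)$ is again $\Lambda(Q^*)$.

For $x \in Q^*$ and $\alpha,\beta$ as in \eqref{neighbour}, the weight $x + (x,\alpha)\beta$ is fixed by
$s_\alpha$ and congruent to $x$ modulo $Q$. So the sequence $0 \ra j_*Q \ra j_*Q^* \ra Q^*/Q \ra 0$ is
exact at the branch points too. Finally, $Q_W = 0$ implies as before that $H^2(X,j_*Q) = 0$ and that
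$H^1(X^\circ,Q^*)$ injects into $H^1(X^\circ,V)$. We conclude as in the proof of Theorem \ref{main}.
\end{proof}

For $X = \PP^1$ the theorem says that $M$ is a principal polarization. For the minuscule weights of the
Main Theorem this is a result of Kanev \cite{K1}.

\end{document}
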